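\documentclass[12pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Chordal Graphs, Horn Series and the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radchenko and Rodriguez Villegas showed that a graph is chordal exactly
when the reciprocal of its multivariate independence polynomial is a Horn
hypergeometric series. We give a short proof, based on the binomial
theorem and a comparison of degrees. It also shows that the exponent $-1$
may be replaced by any one complex number other than $0,1,2,\ldots$
\end{abstract}

\maketitle

\section{}

Let $\Gamma$ be a simple graph with vertices $1,\ldots,n$. A set of
vertices is {\it independent} if no two of its elements are adjacent, and
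it is a {\it clique} if every two are. The {\it independence polynomial}
of $\Gamma$ is
$$
I_\Gamma(x):=\sum_{J\text{ independent}}x^J,
\qquad x^J:=\prod_{i\in J}x_i\,.
$$
For instance, write $C_n$ for the cycle with $n$ vertices, labeled in
cyclic order. Then
$$
I_{C_4}(x)=1+x_1+x_2+x_3+x_4+x_1x_3+x_2x_4\,.
$$

A graph is {\it chordal} if none of $C_4,C_5,\ldots$ occurs in it as an
induced subgraph. The one fact about such graphs that we need is Dirac's
lemma~\cite{dirac}: {\it every nonempty chordal graph has a simplicial
vertex}, that is, a vertex whose neighbors form a clique.

A formal power series $\sum_{m\geq0}c(m)x^m$, where $m$ runs over
$\Z_{\geq0}^n$, is {\it Horn hypergeometric} if none of its coefficients
vanishes and each quotient $c(m+e_i)/c(m)$ is a rational function of~$m$.
Here $e_1,\ldots,e_n$ is the standard basis of~$\Z^n$.

Our aim is to prove the following.

\begin{theorem}
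\label{main-thm}
For a graph $\Gamma$ these four conditions are equivalent.

1) $\Gamma$ is chordal.

2) $I_\Gamma(x)^{-1}$ is Horn hypergeometric.

3) $I_\Gamma(x)^{-s}$ is Horn hypergeometric for every
$s\in\C\setminus\Z_{\leq0}$.

4) $I_\Gamma(x)^{-s}$ is Horn hypergeometric for at least one
$s\in\C\setminus\Z_{\leq0}$.
\end{theorem}

Clearly 3) $\Rightarrow$ 2) $\Rightarrow$ 4). In \S\ref{one-vertex} we
study how a coefficient of $I_\Gamma^{-s}$ depends on the exponent of a
single variable. This gives 1) $\Rightarrow$ 3) in
Corollary~\ref{chordal-horn}. Letting that exponent tend to $0$ or to
$\infty$, we reduce 4) $\Rightarrow$ 1) in \S\ref{reduction} to the one
graph~$C_4$, which is treated in Proposition~\ref{square}.
In \S\ref{misc} we add some comments and recall the proof of Dirac's
lemma.

The equivalence of 1), 2) and 3) is the main theorem of Radchenko and
Rodriguez Villegas~\cite{rrv}. To exclude a non-chordal graph they pass to
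an induced cycle and compute the expansion of $I_{C_n}^{-1}$ by
multivariate Lagrange inversion. Its diagonal coefficients are the de
Bruijn numbers, whose growth rate $(2\cos(\pi/2n))^{2n}$, known from de
Bruijn's asymptotic analysis~\cite[\S4.7]{de-bruijn}, is irrational for
$n\geq4$. Biswas, Habib and Venkatesh~\cite{bhv} found a second proof, in
which Lagrange inversion is replaced by counting colorings and by Read's
formula~\cite{read} for the chromatic polynomial of a ring of cliques. It
ends with the same asymptotics and the same irrationality argument.

The proof below uses no asymptotic analysis, no irrationality, and no
formula for the coefficients of any cycle other than~$C_4$. Condition~4),
which is not part of the theorem in either paper, comes at no extra cost.

\section{}
\label{one-vertex}

Fix $s\in\C\setminus\Z_{\leq0}$ from now on. Replacing $x$ by $-x$ does
not affect the Horn property, so we work with the numbers $c_\Gamma(m)$
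defined by
$$
I_\Gamma(-x)^{-s}=\sum_{m\geq0}c_\Gamma(m)\,x^m .
$$
Put $(y)_r:=y(y+1)\cdots(y+r-1)$. For power series $B$ and $E$ with
constant terms $1$ and $0$ respectively, the binomial theorem reads
\begin{equation}
\label{binomial}
(B-E)^{-s}=\sum_{r\geq0}\frac{(s)_r}{r!}\,E^rB^{-s-r}.
\end{equation}

Let $N$ be the set of neighbors of the vertex~$n$. We consider two ways of
removing this vertex. {\it Deleting} it leaves the subgraph $\Gamma_0$
induced on $1,\ldots,n-1$. {\it Eliminating} it leaves the graph
$\Gamma_\infty$, obtained from $\Gamma_0$ by adding the edges needed to
make $N$ a clique. (The second operation is familiar from Gaussian
elimination~\cite{parter}.) For example, if $\Gamma=C_n$ with $n\geq4$,
then $\Gamma_0$ is a path and $\Gamma_\infty=C_{n-1}$.
\begin{center}
\begin{tikzpicture}
  \foreach \t in {0,3.5,7}{
    \fill (\t,0) circle (.07);
    \fill (\t+1.2,0) circle (.07);
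    \fill (\t,1.2) circle (.07);
    \fill (\t+1.2,1.2) circle (.07);
    \draw[thick] (\t,1.2) -- (\t,0) -- (\t+1.2,0) -- (\t+1.2,1.2);
  }
  \fill (.6,1.9) circle (.07);
  \draw (.6,1.9) node[anchor=south]{$5$};
  \draw[thick] (0,1.2) -- (.6,1.9) -- (1.2,1.2);
  \draw[thick] (7,1.2) -- (8.2,1.2);
  \draw (.6,-.5) node{$\Gamma=C_5$};
  \draw (4.1,-.5) node{$\Gamma_0$};
  \draw (7.6,-.5) node{$\Gamma_\infty$};
\end{tikzpicture}
\end{center}

We write an exponent vector for $\Gamma$ as $(m,a)$, with
$m\in\Z_{\geq0}^{n-1}$ and $a\in\Z_{\geq0}$, and we call
$d=d(m):=\sum_{i\in N}m_i$ the {\it weight} of~$x^m$.

\begin{proposition}
\label{key}
For each $m$ there is a rational function $f_m$ of one variable such that
\begin{equation}
\label{factor}
c_\Gamma(m,a)=\frac{(s+d)_a}{a!}\,f_m(a),\qquad a=0,1,2,\ldots,
\end{equation}
and
$$
f_m(0)=c_{\Gamma_0}(m),\qquad f_m(\infty)=c_{\Gamma_\infty}(m).
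$$
If the vertex $n$ is simplicial, then $f_m$ is constant.
\end{proposition}

\begin{proof}
Let $B$, $-E$ and $-L$ be the sums of $(-x)^J$ over the independent sets
$J$ of $\Gamma_0$ that contain, respectively, no vertex, at least one
vertex, and exactly one vertex of~$N$. Then
$$
I_\Gamma(-x)=(1-x_n)B-E,\qquad I_{\Gamma_\infty}(-x)=B-L.
$$
By \eqref{binomial},
$$
I_\Gamma(-x)^{-s}
=\sum_{r\geq0}\frac{(s)_r}{r!}\,E^rB^{-s-r}\,(1-x_n)^{-s-r}.
$$
So if $g_r$ denotes the coefficient of $x^m$ in
$\frac{(s)_r}{r!}E^rB^{-s-r}$, we have
$c_\Gamma(m,a)=\sum_r g_r\,(s+r)_a/a!$.

The series $E^rB^{-s-r}$ consists of $L^rB^{-s-r}$, all of whose terms
have weight~$r$, and of terms of larger weight. Hence $g_r=0$ for $r>d$,
and by \eqref{binomial} $g_d$ is the coefficient of $x^m$ in $(B-L)^{-s}$,
namely $c_{\Gamma_\infty}(m)$. Since
$(s+j)_a/(s+j+1)_a=(s+j)/(s+j+a)$, equation \eqref{factor} holds with
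$$
f_m(a):=\sum_{r=0}^{d}g_r\prod_{j=r}^{d-1}\frac{s+j}{s+j+a}\,.
$$
Thus $f_m(\infty)=g_d$, while $f_m(0)=c_\Gamma(m,0)=c_{\Gamma_0}(m)$. If
$N$ is a clique then $E=L$, so $g_r=0$ for all $r\neq d$ and $f_m$ is
constant.
\end{proof}

The simplicial case is a form of the recursion used for chordal graphs
in~\cite{rrv}, and it gives the first half of the theorem.

\begin{corollary}
\label{chordal-horn}
If $\Gamma$ is chordal, then $I_\Gamma^{-s}$ is Horn hypergeometric.
\end{corollary}

\begin{proof}
We use induction on $n$, starting from the graph with no vertices. By
Dirac's lemma we may assume that the vertex $n$ is simplicial. Then
\begin{equation}
\label{simplicial}
c_\Gamma(m,a)=\frac{(s+d)_a}{a!}\,c_{\Gamma_0}(m),
\end{equation}
and $\Gamma_0$ is chordal. The factor $(s+d)_a/a!$ is never zero. It is
multiplied by $(s+d+a)/(a+1)$ when $a$ increases by~$1$, and by
$(s+d+a)/(s+d)$ when some $m_i$ with $i\in N$ increases by~$1$. It does
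not depend on the other~$m_i$.
\end{proof}

\section{}
\label{reduction}

For the converse it is convenient to clear denominators, as in the
definition of a hypergeometric term in~\cite{abramov-petkovsek}. Say that
$\Gamma$ has {\it property}~(H) if for every vertex $i$ there are
polynomials $P,Q$ in $n$ variables, not both zero, such that
\begin{equation}
\label{H}
P(\mu)\,c_\Gamma(\mu+e_i)=Q(\mu)\,c_\Gamma(\mu)
\qquad\text{for all }\mu\in\Z_{\geq0}^n .
\end{equation}
If $I_\Gamma^{-s}$ is Horn hypergeometric, then $\Gamma$ has
property~(H). Indeed, if the $i$-th quotient is $Q/P$, then \eqref{H}
holds wherever $P(\mu)\neq0$, and the pair $(P^2,PQ)$ satisfies it
everywhere.

\begin{proposition}
\label{inherit}
If $\Gamma$ has property {\rm(H)}, then so do $\Gamma_0$ and
$\Gamma_\infty$.
\end{proposition}

\begin{proof}
Fix $i<n$. Substitute \eqref{factor} in \eqref{H} and cancel
$(s+d)_a/a!$. After replacing $P,Q$ by $(s+d+a)P,\ (s+d)Q$ in case
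$i\in N$, we get
$$
P(m,a)\,f_{m+e_i}(a)=Q(m,a)\,f_m(a).
$$
For each $m$ this holds for all integers $a\geq0$, so it is an identity of
rational functions of~$a$.

Write $P=\sum_jP_j(m)a^j$ and $Q=\sum_jQ_j(m)a^j$, and let $j$ be the
smallest index for which $P_j$ and $Q_j$ are not both the zero polynomial.
Dividing by $a^j$ and letting $a\to0$ we find
$$
P_j(m)\,c_{\Gamma_0}(m+e_i)=Q_j(m)\,c_{\Gamma_0}(m)
\qquad\text{for all }m .
$$
For $\Gamma_\infty$ take the largest such index and let $a\to\infty$.
\end{proof}

\begin{corollary}
\label{to-square}
If some non-chordal graph has property {\rm(H)}, then so does~$C_4$.
\end{corollary}

\begin{proof}
Property (H) does not depend on the labeling, so the proposition applies
to any vertex. Delete vertices until only a cycle of length at least $4$
is left, and then eliminate vertices until its length is~$4$.
\end{proof}

\section{}

The next statement, together with Corollary~\ref{to-square}, proves
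4) $\Rightarrow$ 1) and so completes the proof of Theorem~\ref{main-thm}.

\begin{proposition}
\label{square}
The graph $C_4$ does not have property {\rm(H)}.
\end{proposition}

\begin{proof}
Write $\mu=(a,k,b,l)$, and suppose that $P,Q$, not both zero, satisfy
\eqref{H} for $i=3$. Fix integers $k\geq l\geq1$ such that $l$ exceeds the
total degrees of $P$ and $Q$, and such that $P(a,k,b,l)$ and $Q(a,k,b,l)$
are not both zero as polynomials in $a,b$. This is possible because a
nonzero polynomial in two variables cannot vanish at all integer pairs
with $k\geq l$ and $l$ large.

We have
$$
I_{C_4}(-x)=(1-x_1)(1-x_3)-(x_2+x_4-x_2x_4).
$$
Let $\gamma_r$ be the coefficient of $x_2^kx_4^l$ in
$(x_2+x_4-x_2x_4)^r$. It vanishes unless $k\leq r\leq k+l$, and the
extreme values $\gamma_k=(-1)^l\binom kl$ and
$\gamma_{k+l}=\binom{k+l}l$ are nonzero. By~\eqref{binomial},
\begin{equation}
\label{square-coeff}
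c_{C_4}(a,k,b,l)=\sum_{r=k}^{k+l}\gamma_r\,\frac{(s)_r}{r!}\,
\frac{(s+r)_a}{a!}\,\frac{(s+r)_b}{b!}\,.
\end{equation}
Since $(s)_r(s+r)_a=(s)_a(s+a)_r$, this equals
$$
\frac{(s)_a(s)_b}{a!\,b!}\,F(s+a,s+b),\qquad\text{where}\quad
F(y,z):=\sum_{r=k}^{k+l}\frac{\gamma_r}{r!\,(s)_r}\,(y)_r(z)_r\,.
$$
As \eqref{H} holds for all integers $a,b\geq0$, it gives the polynomial
identity
\begin{equation}
\label{UV}
U(y,z)\,F(y,z+1)=V(y,z)\,F(y,z),
\end{equation}
where $U:=z\,P(y-s,k,z-s,l)$ and $V:=(z-s+1)\,Q(y-s,k,z-s,l)$ have degree
less than $l$ in~$y$. One of $U,V$ is nonzero, and hence both are, because
$F\neq0$.

Now look at $z=-k$. There $(z)_k$ is nonzero and $(z)_r$ vanishes for
$r>k$, so $F(y,-k)$ has degree~$k$. On the other hand, $(z+1)_r$ has a
simple zero there for every $r\geq k$. So $F(y,z+1)=(z+k)\,G(y,z)$ for a
polynomial $G$ such that $G(y,-k)$ has degree $k+l$.

Expand $U$ and $V$ in powers of $z+k$, and let $u(y)$ and $v(y)$ be their
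first nonzero coefficients. Comparing the lowest terms in \eqref{UV} gives
$$
u(y)\,G(y,-k)=v(y)\,F(y,-k).
$$
Therefore $\deg v=\deg u+l\geq l$, a contradiction.
\end{proof}

\section{}
\label{misc}

We end with three comments.

\medskip
1) Label a chordal graph so that each vertex $j$ is simplicial in the
subgraph induced on $1,\ldots,j$. Iterating \eqref{simplicial} recovers
the product formula of~\cite{rrv},
$$
c_\Gamma(m_1,\ldots,m_n)=\prod_{j=1}^n\frac{(s+d_j)_{m_j}}{m_j!}\,,
$$
where $d_j$ is the sum of $m_i$ over the neighbors $i<j$ of~$j$.

\medskip
2) We claim no novelty for the expansion \eqref{square-coeff}. Up to a
sign and factorials, $c_{C_4}(a,k,b,l)$ is the value at $-s$ of the
chromatic polynomial of a ring of four cliques (see~\cite{bhv}), and that
polynomial is studied in~\cite{read} and~\cite{drw}. As a check, take
$s=1$ and $a=b=k=l$. For $k=1,2$ the sum \eqref{square-coeff} is
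$-4+18=14$ and $36-600+1350=786$. These agree with the de Bruijn numbers
$\sum_j(-1)^j\binom{2k}{k+j}^4$ obtained in~\cite{rrv}.

\medskip
3) For completeness, here is a standard proof of Dirac's lemma. It is
trivial for complete graphs, so it suffices to show, by induction on the
number of vertices, that if a vertex $u$ of a chordal graph $\Gamma$ has a
non-neighbor, then it has a simplicial non-neighbor. (A vertex does not
count as its own non-neighbor.)

Let $C$ be the vertex set of a connected component of the subgraph induced
on the non-neighbors of~$u$. Let $S$ be the set of vertices outside $C$
that have a neighbor in~$C$; they are all adjacent to~$u$. If two of them
were not adjacent to each other, a shortest path joining them through $C$
would form, together with~$u$, an induced cycle of length at least~$4$. So
$S$ is a clique.

The subgraph $\Gamma'$ induced on $C\cup S$ omits $u$ and contains all
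neighbors of vertices of~$C$. It is thus enough to find a vertex of $C$
that is simplicial in~$\Gamma'$. If $\Gamma'$ is complete, any vertex of
$C$ will do. Otherwise choose a vertex $u'$ of $\Gamma'$ with a
non-neighbor in~$\Gamma'$, taking $u'\in S$ if possible. By induction $u'$
has a non-neighbor $w$ that is simplicial in~$\Gamma'$. If $w$ were
in~$S$, then by our choice $u'$ would be in $S$ too, which is impossible
as $S$ is a clique. Hence $w\in C$.

\end{document}
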